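\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\pt}{\partial_t}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A short construction of weak solutions to a compressible viscous
model with non-monotone pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
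\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Chaudhuri, Mucha and
Pokorn\'y for the continuity equation coupled to a heat equation for the
velocity on the three-dimensional torus. There is one approximation
parameter instead of three. For both of their classes of pressure laws,
strong convergence of the density follows from the evolution of one
quantity, the variance of $\sqrt\vr$ under the Young measure. No singular
kernels, maximal functions or transported weights are used, and the pressure
only has to be locally Lipschitz. The velocity we obtain is continuous in
time weakly in $L^2$ and strongly in $L^p$ for $p<2$. Strong continuity in
$L^2$, which is listed in the original definition of a solution but not
derived there, is not proved here either.
\end{abstract}

\tableofcontents

\section{Introduction}

An existence proof for viscous compressible flow has two parts. One must
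solve an approximate problem that respects the energy balance, and one must
show that the approximate densities do not oscillate in the limit. If the
pressure is increasing, at least for large densities, the second part is
covered by the theory of Lions \cite{L2} and Feireisl \cite{F01,F02}. Without
monotonicity it is usually handled by the quantitative method of Bresch and
Jabin \cite{BJ}, which is considerably more technical.

Chaudhuri, Mucha and Pokorn\'y \cite{CMP} studied both parts for the model
\begin{align}
 &\pt\vr+\Div(\vr\vu)=0,\label{eq:1}\\
 &\pt\vu+\nabla\pi(\vr)=\Delta\vu\label{eq:2}
\end{align}
in $Q=(0,T)\times\T$, with density $\vr$, velocity $\vu$ and a possibly
non-monotone pressure $\pi$. Their construction avoids artificial diffusion
of the density. It introduces a mollification, a damping term and an
artificial pressure, and removes them one after another. Each limit has its
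own compactness argument, and the last one has two: Feireisl's for one class
of pressures and that of Bresch and Jabin for the other.

The purpose of this note is to show that a single limit passage is enough.
Our approximate system coincides with \eqref{eq:1}--\eqref{eq:2} wherever
$\vr\le n$, so it leaves no error terms in the renormalized equations. In
the limit $n\to\infty$ we derive an equation for the oscillation defect and
show directly that the defect vanishes.

Apart from Sobolev embeddings and elementary heat kernel bounds, we quote
four standard results: Schauder's fixed point theorem, the Aubin--Lions
lemma, the fundamental theorem on Young measures and the DiPerna--Lions
commutator lemma. No result of \cite{CMP} or \cite{BJ} is used.

\section{Assumptions, main result and idea of the proof}

We assume that $\pi\colon[0,\infty)\to\R$ is locally Lipschitz and that
\begin{equation}\label{growth}
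 a_2\la^\gamma-C\le\pi(\la)\le a_1\la^\gamma+C
 \qquad\text{with }\gamma>1\text{ and }a_1,a_2,C>0.
\end{equation}
The pressure potential is $\Pi(\la)=\la\int_1^\la\pi(s)s^{-2}\dd s$,
extended by continuity to $\la=0$. The initial data satisfy $\vr_0\ge0$ and
\begin{equation}\label{data}
 E_0=\int_{\T}\Big(\tfrac12|\vu_0|^2+\Pi(\vr_0)\Big)<\infty ,
\end{equation}
which amounts to $\vr_0\in L^\gamma(\T)$ and $\vu_0\in L^2(\T)$. We omit
Lebesgue measure from integrals.

\subsection{Definition of weak solution}

We say that $\pt w+\Div(w\vu)=g$, $w(0)=w_0$, holds \emph{weakly} if
\[
 \int_Q\big(w\,\pt\psi+w\,\vu\cdot\nabla\psi+g\psi\big)=-\int_{\T}w_0\,\psi(0)
 \qquad\text{for all }\psi\in C^1_c([0,T)\times\T).
\]

\begin{df}\label{def}
A pair
\[
 0\le\vr\in C_{\rm weak}([0,T];L^\gamma(\T)),\qquad
 \vu\in L^2(0,T;W^{1,2}(\T))\cap C_{\rm weak}([0,T];L^2(\T))
\]
is a weak solution of \eqref{eq:1}--\eqref{eq:2} if it has the following
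properties.
\begin{itemize}[leftmargin=*]
\item Equation \eqref{eq:1} holds weakly with $\vr(0)=\vr_0$.
\item For each $b\in C^1([0,\infty))$ that is constant for large arguments,
 \[
  \pt b(\vr)+\Div(b(\vr)\vu)=\big(b(\vr)-\vr b'(\vr)\big)\Div\vu,
  \qquad b(\vr)(0)=b(\vr_0),
 \]
 holds weakly.
\item For each $\boldsymbol\psi\in C^1_c([0,T)\times\T;\R^3)$,
 \[
  \int_Q\big(\vu\cdot\pt\boldsymbol\psi+\pi(\vr)\Div\boldsymbol\psi
  -\nabla\vu:\nabla\boldsymbol\psi\big)
  =-\int_{\T}\vu_0\cdot\boldsymbol\psi(0).
 \]
\item For a.e.\ $\tau\in(0,T)$,
 \[
  \int_{\T}\Big(\tfrac12|\vu|^2+\Pi(\vr)\Big)(\tau)
  +\int_0^\tau\!\!\int_{\T}|\nabla\vu|^2\le E_0 .
 \]
\end{itemize}
\end{df}

\subsection{Result on existence of weak solutions}

\begin{thm}\label{th:main}
Let $\pi$ be locally Lipschitz and satisfy \eqref{growth}. Assume one of the
following:
\begin{itemize}[leftmargin=18mm]
\item[\rm Case 1:] $\gamma>1$ and $\pi$ is nondecreasing on $[R,\infty)$ for
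 some $R>0$;
\item[\rm Case 2:] $\gamma\ge\frac65$.
\end{itemize}
Then for all $T>0$ and all data satisfying \eqref{data}, system
\eqref{eq:1}--\eqref{eq:2} has a weak solution. Moreover,
$\vr\in L^{5\gamma/3}(Q)$ and $\vu\in C([0,T];L^p(\T))$ for $1\le p<2$.
\end{thm}

\begin{rmk}
In \cite{CMP} the pressure is of class $C^1([0,\infty))\cap C^2((0,\infty))$,
with growth bounds on $\pi'$ and $\pi''$. We do not need these bounds. The
laws $\pi=p+q$ of that paper, with $p$ increasing and $q$ compactly
supported, belong to Case~1. (We take $q$ to be as smooth as $\pi$, as the
definition and the proof in \cite{CMP} do.) Its general laws with
$\gamma\ge\frac65$ belong to Case~2, and so do its auxiliary laws
$\pi+\mu\vr^\Gamma$.
\end{rmk}

\begin{rmk}\label{rmk:cont}
In one respect Theorem~\ref{th:main} says less than the literal statement in
\cite{CMP}, whose solution class is written with $\vu\in C([0,T];L^2(\T))$.
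We do not prove this strong continuity. It would follow from
$\pi(\vr)\in L^2(Q)$, but the pressure estimate, both here and in
\cite{CMP}, gives only $L^{5/3}(Q)$, and \cite{CMP} contains no other
argument for it. All other requirements of the definition in \cite{CMP} are
those of Definition~\ref{def}.
\end{rmk}

For the compressible Navier--Stokes system, weak solutions were constructed
by Lions \cite{L2} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP};
see the recent preprints \cite{HPZ,LZ} for smaller exponents in the
isentropic case. Non-monotone pressures are treated in \cite{F02,BJ}, and in
\cite{Sz} for the semi-stationary Stokes system. A construction without
artificial diffusion was given in \cite{CMZ}.

Several ingredients of our proof are borrowed. The effective viscous flux
identity, and the comparison of $\vr$ with
$(\Ov{\vr^\theta})^{1/\theta}$, come from \cite{L2}. Bounding the
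oscillations of a truncated density by $\|\Div\vu\|_{L^2}$, and absorbing a
compactly supported part of the pressure by Gr\"onwall's lemma, are ideas of
\cite{F01,F02}. Equations for the Young measure of the density appear in
\cite{H,PS,Tz}, and covariances are used for the isentropic law in
\cite{LZ}. The damping term and the exponent $5\gamma/3$ are taken from
\cite{CMP}. Adding a potential to $\log\vr$ is a device of Vaigant and
Kazhikhov \cite{VK} (see also \cite{Sz}), and the estimate for log-Lipschitz
flows goes back to Yudovich \cite{Y}.

What we add is the one-parameter scheme, identity \eqref{var-id} for the
truncated variance, and the argument in Case~2. The closest precedents for
the latter are the weighted defect inequality of \cite{CMP} and the
renormalization of a pair of densities in \cite{VWY}.

\subsection{The idea of the proof of Theorem \ref{th:main}}

\begin{itemize}[leftmargin=*]
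\item[-] \textbf{Approximate problem.} We freeze the pressure and damp the
density above the level $n$. A bounded pressure produces a log-Lipschitz
velocity, and this is enough to solve the system along characteristics.

\item[-] \textbf{Effective viscous flux.} If $\nabla\varphi$ is the gradient
part of $\vu$, then $\Div\vu-\pi=\pt\varphi$. The pressure estimate and the
flux identity each follow by one integration by parts in time.

\item[-] \textbf{The defect.} Let $z$ be the weak limit of $\sqrt{\vr_n}$.
Then $V=\vr-z^2$ is the variance of $\sqrt\la$ under the Young measure.
Formally, $V(0)=0$ and
\[
 \pt V+\Div(V\vu)=-z\Cov(\sqrt\la,\pi)\le\Lambda(\vr)\,V ,
\]
where $\Lambda$ is locally bounded.

\item[-] \textbf{Case 1.} Here $\Lambda$ is bounded and Gr\"onwall's lemma
applies. Since $\vr$ may not be square integrable, we carry out the
computation for a truncation of $\sqrt\la$ adapted to $\pi$.

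\item[-] \textbf{Case 2.} Here $\Lambda$ is unbounded, but $\vr\in L^2(Q)$.
We show that the mass of the set $\{V=0\}$ cannot drop below its initial
value. The argument uses $\Lambda$ only on the sets $\{\vr\le M\}$, so its
growth does not matter.
\end{itemize}

\section{Proof of Theorem \ref{th:main}}

Adding a constant to $\pi$ adds a multiple of $\la-1$ to $\Pi$. As weak
solutions conserve mass, this does not affect Definition~\ref{def}. We may
therefore assume
\begin{equation}\label{growth2}
 c(1+\la^\gamma)\le\pi(\la)\le C(1+\la^\gamma),\qquad c>0 .
\end{equation}

\subsection{Existence for fixed $n$}

For $n\ge2$ choose smooth data with $0<\vr_{0,n}\le n$ such that
$\vr_{0,n}\to\vr_0$ in $L^\gamma(\T)$ and $\vu_{0,n}\to\vu_0$ in $L^2(\T)$.
Their energies $E_{0,n}$ tend to $E_0$, because $\Pi$ is continuous and
$|\Pi|\le C(1+\la^\gamma)$. With these data we solve
\begin{align}
 &\pt\vr_n+\Div(\vr_n\vu_n)=-\vr_n(\vr_n-n)_+,\label{ap:1}\\
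 &\pt\vu_n+\nabla\pi(r_n)=\Delta\vu_n,
 \qquad\text{where } r_n=\min\{\vr_n,n\}.\label{ap:2}
\end{align}

\begin{thm}\label{th:n}
System \eqref{ap:1}--\eqref{ap:2} has a solution such that $\vr_n$ is
positive and Lipschitz on $\Ov Q$, and $\vu_n$, $\nabla\vu_n$ are continuous
on $\Ov Q$. It has the form $\vu_n=\vv_n+\nabla\varphi_n$, where $\vv_n$ is
the heat flow of the solenoidal part of $\vu_{0,n}$,
$\varphi_n\in C^1(\Ov Q)$, $\int_{\T}\varphi_n(0)=0$, and
\begin{equation}\label{flux}
 \Div\vu_n=\Delta\varphi_n=\pt\varphi_n+\pi(r_n).
\end{equation}
\end{thm}

The proof is given in Appendix~\ref{app:n}. Let $b$ be continuous and
piecewise $C^1$ on $(0,\infty)$, and constant on $[n,\infty)$. When
\eqref{ap:1} is multiplied by $b'(\vr_n)$, the damping term disappears:
\begin{equation}\label{ren-n}
 \pt b(\vr_n)+\Div(b(\vr_n)\vu_n)=\big(b(\vr_n)-\vr_nb'(\vr_n)\big)\Div\vu_n
 \qquad\text{a.e. in }Q.
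\end{equation}

\subsection{Uniform estimates}

\begin{itemize}[leftmargin=*]
\item \textbf{Energy estimate.} Let $\Pi_n$ be the potential of the pressure
$\pi(\min\{\la,n\})$. It equals $\Pi$ on $[0,n]$ and is affine on
$[n,\infty)$, with slope $\Pi'(n)\ge\pi(n)/n\ge cn^{\gamma-1}$. By
\eqref{growth2}, $\Pi_n(\vr_n)\ge c'r_n^\gamma-C$ with $c'>0$. Testing
\eqref{ap:1} with $\Pi_n'(\vr_n)$ and \eqref{ap:2} with $\vu_n$ gives
\begin{equation}\label{en-n}
 \int_{\T}\Big(\tfrac12|\vu_n|^2+\Pi_n(\vr_n)\Big)(\tau)
 +\int_0^\tau\!\!\int_{\T}\Big(|\nabla\vu_n|^2+\Pi'(n)\,\vr_n(\vr_n-n)_+\Big)
 =E_{0,n}.
\end{equation}
Consequently, with $C$ independent of $n$,
\begin{equation}\label{est1}
 \|\vu_n\|_{L^\infty_tL^2_x\cap L^2_tW^{1,2}_x}
 +\|r_n\|_{L^\infty_tL^\gamma_x}\le C,
 \qquad \int_Q\vr_n(\vr_n-n)_+\le Cn^{1-\gamma}.
\end{equation}
In particular, $\vr_n-r_n=(\vr_n-n)_+\to0$ in $L^2(Q)$.

\item \textbf{Estimate of the potential.} The field $\vv_n$ obeys the same
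bound as $\vu_n$, and $\int_{\T}\varphi_n(\tau)=-\int_0^\tau\!\int_{\T}\pi(r_n)$
is bounded. So $\varphi_n$ is bounded in
$L^\infty_tW^{1,2}_x\cap L^2_tW^{2,2}_x$. Sobolev embedding and
interpolation yield
\begin{equation}\label{est2}
 \|\vu_n\|_{L^{10/3}(Q)}+\|\nabla\varphi_n\|_{L^{10/3}(Q)}
 +\|\varphi_n\|_{L^{10}(Q)}+\|\varphi_n\|_{L^\infty_tL^6_x}\le C.
\end{equation}

\item \textbf{Additional pressure estimate.} In Appendix~\ref{app:p} we show
that
\begin{equation}\label{est3}
 \|r_n\|_{L^{5\gamma/3}(Q)}\le C .
\end{equation}
\end{itemize}

\subsection{Limit passage $n\to\infty$}

We pass to subsequences without relabelling. By \eqref{flux} and
\eqref{est3}, $\pt\varphi_n$ is bounded in $L^{5/3}(Q)$. The Aubin--Lions
lemma \cite{Si} gives $\varphi_n\to\varphi$ strongly in $L^2_tW^{1,2}_x$.
Since $\vv_n$ converges in $L^2(Q)$, it follows that $\vu_n\to\vu$ strongly
in $L^s(Q)$ for $s<\frac{10}3$, and weakly in $L^2_tW^{1,2}_x$.

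By \eqref{est3} and the fundamental theorem on Young measures \cite{B},
there are probability measures $\nu_{t,x}$ on $[0,\infty)$ such that
\[
 h(r_n)\rightharpoonup\Ov h:=\int h(\la)\dd\nu_{t,x}(\la)
 \qquad\text{weakly in }L^1(Q)
\]
for every continuous $h$ with $|h|\le C(1+\la^s)$, $s<5\gamma/3$. Moreover,
$\Ov{\la^{5\gamma/3}}\in L^1(Q)$, and $r_n$ converges in measure if almost
every $\nu_{t,x}$ is a Dirac mass. A bar will always denote integration in
$\la$ against $\nu_{t,x}$. We write
\[
 \Cov(f,g)=\Ov{fg}-\Ov f\,\Ov g
 =\tfrac12\iint\big(f(\la)-f(\la')\big)\big(g(\la)-g(\la')\big)
 \dd\nu(\la)\dd\nu(\la')
\]
and $\Var f=\Cov(f,f)$. Set $\vr=\Ov\la\in L^\infty_tL^\gamma_x\cap L^{5\gamma/3}(Q)$.

The damping term tends to zero in $L^1(Q)$. Also
$\vr_n\rightharpoonup\vr$ in $L^{5/3}(Q)$ and $\vu_n\to\vu$ in $L^{5/2}(Q)$.
Hence $(\vr,\vu)$ solves \eqref{eq:1} weakly with datum $\vr_0$; in
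particular, mass is conserved. Equation \eqref{eq:2} holds with $\Ov\pi$ in
place of $\pi(\vr)$, and $\pt\varphi=\Div\vu-\Ov\pi\in L^{5/3}(Q)$.

To describe the weak limits of products with $\Div\vu_n$, put
\[
 d(t,x,\la)=\Div\vu(t,x)+\pi(\la)-\Ov\pi(t,x),
 \qquad\text{so that}\qquad
 \Ov{hd}=\Ov h\Div\vu+\Cov(h,\pi).
\]

\begin{lemma}[Effective viscous flux]\label{lem:flux}
If $h$ is continuous on $[0,\infty)$ and constant for large $\la$, then
$h(r_n)\Div\vu_n\rightharpoonup\Ov{hd}$ weakly in $L^2(Q)$. If
$H(t,x,\la)$ is a finite linear combination of such functions with
coefficients in $L^\infty(Q)$, then
\begin{equation}\label{CS}
 \Big|\int_Q\Ov{Hd}\,\Big|\le C_0\Big(\int_Q\Ov{H^2}\Big)^{1/2},
 \qquad C_0=\sup_n\|\Div\vu_n\|_{L^2(Q)} .
\end{equation}
\end{lemma}

\begin{proof}
By uniform approximation we may assume $h\in C^1([0,\infty))$. For large $n$
we have $h(r_n)=h(\vr_n)$, so $\pt h(r_n)$ is bounded in $L^2_tW^{-1,2}_x$
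by \eqref{ren-n}. By \eqref{flux},
\[
 h(r_n)\Div\vu_n=h(r_n)\pi(r_n)+h(r_n)\,\pt\varphi
 +h(r_n)\,\pt(\varphi_n-\varphi).
\]
The first two terms converge weakly to
$\Ov{h\pi}+\Ov h(\Div\vu-\Ov\pi)=\Ov{hd}$. For the third, let
$\psi\in C_c^\infty(Q)$. Then
\[
 \Big|\int_Q\psi\,h(r_n)\,\pt(\varphi_n-\varphi)\Big|
 =\Big|\int_Q(\varphi_n-\varphi)\,\pt\big(\psi\,h(r_n)\big)\Big|
 \le C\|\varphi_n-\varphi\|_{L^2_tW^{1,2}_x}\to0 .
\]
The sequence $h(r_n)\Div\vu_n$ is bounded in $L^2(Q)$, so the first claim
follows. For \eqref{CS}, apply the Cauchy--Schwarz inequality to
$\int_QH(t,x,r_n)\Div\vu_n$ and let $n\to\infty$.
\end{proof}

Let $b\in C([0,\infty))\cap C^1((0,\infty))$ be constant for large $\la$,
with $\la b'(\la)\to0$ as $\la\to0$. By Lemma~\ref{lem:flux} we can pass to
the limit in \eqref{ren-n}. Thus, weakly,
\begin{equation}\label{ren}
 \pt\Ov b+\Div(\Ov b\,\vu)=\Ov{(b-\la b')\,d},\qquad \Ov b(0)=b(\vr_0).
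\end{equation}

\subsection{Strong convergence of the density}

Define
\[
 z=\Ov{\sqrt\la},\qquad V=\Var\sqrt\la=\vr-z^2,
 \qquad\text{so that } 0\le V\le\vr .
\]
Our goal is to prove that $V=0$ a.e. In both cases we use the following form
of the DiPerna--Lions chain rule; see Appendix~\ref{app:c}.

\begin{lemma}\label{lem:chain}
Let $\vu\in L^2_tW^{1,2}_x$, $w\in L^2(Q;\R^m)$, $g\in L^1(Q;\R^m)$ and
$w_0\in L^1(\T;\R^m)$. Suppose that $\pt w+\Div(w\vu)=g$, $w(0)=w_0$, holds
weakly in each component. If $F\in C^1(\R^m)$ has bounded gradient, then for
a.e.\ $\tau$
\[
 \int_{\T}F(w(\tau))=\int_{\T}F(w_0)+\int_0^\tau\!\!\int_{\T}
 \Big(\nabla F(w)\cdot g+\big(F(w)-w\cdot\nabla F(w)\big)\Div\vu\Big).
\]
\end{lemma}

We also need a truncation of $\sqrt\la$. For large $K\in\mathbb N$ set
\begin{equation}\label{trunc}
 \chi_K(y)=\min\{1,(2-y/K)_+\},\qquad
 a_K(\la)=\int_0^{\sqrt\la}\chi_K\big(\pi(s^2)\big)\dd s .
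\end{equation}
By \eqref{growth2}, $\chi_K(\pi(s^2))=0$ for $s\ge\ell_K:=(2K/c)^{1/(2\gamma)}$.
Hence $0\le a_K\le\ell_K$, and both $a_K$ and $a_K^2$ are admissible in
\eqref{ren}. The functions $a_K$ and $2\la a_K'=\sqrt\la\,\chi_K(\pi(\la))$
take values in $[0,\sqrt\la]$ and tend to $\sqrt\la$ as $K\to\infty$.

\subsubsection{Case 1: Pressure nondecreasing on $[R,\infty)$}

Let $K>\max_{[0,R]}\pi$ and write $a=a_K$, $\alpha=a-2\la a'$. Use
\eqref{ren} with $b=a^2$, for which $b-\la b'=a\alpha$. Use it also with
$b=a$, for which $b-\la b'=\frac12(a+\alpha)$, and apply
Lemma~\ref{lem:chain} to the bounded function $w=\Ov a$, with $F(w)=w^2$ on
its range. Subtracting, we obtain for a.e.\ $\tau$
\[
 \int_{\T}(\Var a)(\tau)=\int_0^\tau\!\!\int_{\T}
 \Big(\Ov{a\alpha d}-\Ov a\;\Ov{(a+\alpha)d}+\Ov a^{\,2}\Div\vu\Big).
\]
Since $\Ov{(a-\Ov a)d}=\Cov(a,\pi)$, this can be rewritten as
\begin{equation}\label{var-id}
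 \int_{\T}(\Var a)(\tau)=\int_0^\tau\!\!\int_{\T}
 \Ov{(a-\Ov a)(\alpha-\Ov\alpha)\,d}
 \;-\int_0^\tau\!\!\int_{\T}(\Ov a-\Ov\alpha)\Cov(a,\pi).
\end{equation}

\begin{itemize}[leftmargin=*]
\item \textbf{The first term is small.} By the choice of $K$, the function
$\chi_K\circ\pi$ is nonincreasing. Differentiating \eqref{trunc} gives
$\alpha'=-\sqrt\la\,(\chi_K\circ\pi)'$ a.e. Therefore, for $\la<\la'$,
\[
 0\le\alpha(\la')-\alpha(\la)
 \le\ell_K\big(\chi_K(\pi(\la))-\chi_K(\pi(\la'))\big)
 \le\frac{\ell_K}K\big(\pi(\la')-\pi(\la)\big)_+ .
\]
It follows that $\Var\alpha\le(\ell_K/K)\Cov(\alpha,\pi)$. On the other
hand, \eqref{CS} with $H=\alpha-\Ov\alpha$ gives
$\int_Q\Cov(\alpha,\pi)\le C_0(\int_Q\Var\alpha)^{1/2}$. Together,
\[
 \Big(\int_Q\Var\alpha\Big)^{1/2}\le C_0\,\ell_K/K .
\]
Now use \eqref{CS} with $H=\mathbf 1_{\{t<\tau\}}(a-\Ov a)(\alpha-\Ov\alpha)$.
As $|a-\Ov a|\le\ell_K$, the first term on the right of \eqref{var-id} is at
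most $C_0^2\ell_K^2/K=CK^{1/\gamma-1}$.

\item \textbf{The second term is controlled by $V$.} Write $\pi=p+q$ with
$p(\la)=\pi(\max\{\la,R\})$. Then $p$ is nondecreasing, and $q$ is Lipschitz
and supported in $[0,R]$. We claim that
\begin{equation}\label{q}
 z\,|q(\la)-q(z^2)|\le C\,|\sqrt\la-z|\qquad\text{for all }\la,z\ge0 .
\end{equation}
For $z\le2\sqrt R$ this holds because $s\mapsto q(s^2)$ is Lipschitz. For
$z>2\sqrt R$ the left side vanishes unless $\la\le R$, and in that case
$z\le2|\sqrt\la-z|$. This proves \eqref{q}, and hence $z^2\Var q\le CV$.

Since $a$ is nondecreasing, $\Cov(a,p)\ge0$. Since $a$ is a $1$-Lipschitz
function of $\sqrt\la$, we have $\Var a\le V$. Finally,
$0\le\Ov a-\Ov\alpha\le z$. Thus
\[
 -(\Ov a-\Ov\alpha)\Cov(a,\pi)\le z\,|\Cov(a,q)|
 \le z\,(\Var a)^{1/2}(\Var q)^{1/2}\le CV .
\]
\end{itemize}

The constants do not depend on $K$, and $\Var a_K\to V$ a.e.\ with
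$\Var a_K\le V$. Letting $K\to\infty$ in \eqref{var-id} and using
$\gamma>1$, we find
\[
 \int_{\T}V(\tau)\le C\int_0^\tau\!\!\int_{\T}V\qquad\text{for a.e. }\tau .
\]
Gr\"onwall's lemma gives $V=0$.

\subsubsection{Case 2: General pressure with $\gamma\ge\frac65$}

Now $\vr\in L^2(Q)$. We have $\Ov{\sqrt\la\,|d|}\in L^1(Q)$, because
$\Ov{\la^{5\gamma/3}}\in L^1(Q)$ and $\gamma+\frac12<\frac53\gamma$. So we
may let $K\to\infty$ in \eqref{ren} with $b=a_K$, by dominated convergence.
This gives, weakly,
\begin{equation}\label{z}
 \pt z+\Div(z\vu)=\tfrac12z\Div\vu+\tfrac12\Cov(\sqrt\la,\pi),
 \qquad z(0)=\sqrt{\vr_0}.
\end{equation}

\begin{itemize}[leftmargin=*]
\item \textbf{A pointwise bound.} Fix $M>0$. There is a constant $L_M$ such
that
\[
 (s-z)\big(\pi(s^2)-\pi(z^2)\big)\ge-L_M(s-z)^2
 \qquad\text{for }s\ge0,\quad 0\le z\le\sqrt M .
\]
For $s\le\sqrt M+1$ this is the local Lipschitz continuity of $\pi$. For
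larger $s$ it follows from $\pi(s^2)\ge0$ and $s-z\ge1$. Put $s=\sqrt\la$
and integrate against $\nu$. With $\Lambda_M=\sqrt M\,L_M$ we obtain
\begin{equation}\label{cov}
 z\Cov(\sqrt\la,\pi)\ge-\Lambda_MV\qquad\text{a.e. on }\{\vr\le M\}.
\end{equation}

\item \textbf{The mass of the set $\{V=0\}$.} For $\delta>0$ let
\[
 \beta(\vr)=\vr\,(1-\vr/M)_+^2,\qquad
 F(\vr,z)=\beta(\vr)\,\frac{\delta}{\delta+\vr-z^2}.
\]
The pair $w=(\vr,z)$ takes values in $\{z^2\le\vr\}$. On this set $F$ and
$\nabla F$ agree with a $C^1_c(\R^2)$ function and its gradient. Apply
Lemma~\ref{lem:chain} to equations \eqref{eq:1} and \eqref{z}. For a.e.\
$\tau$ we get
\begin{align*}
 \int_{\T}\frac{\delta\,\beta(\vr)}{\delta+V}(\tau)=\int_{\T}\beta(\vr_0)
 &+\int_0^\tau\!\!\int_{\T}\frac{\delta}{\delta+V}
   \big(\beta(\vr)-\vr\beta'(\vr)\big)\Div\vu\\
 &+\int_0^\tau\!\!\int_{\T}\frac{\delta\,\beta(\vr)}{(\delta+V)^2}
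   \Big(V\Div\vu+z\Cov(\sqrt\la,\pi)\Big).
\end{align*}
By \eqref{cov}, the last integral is at least
\[
 -M\int_Q\frac{\delta V}{(\delta+V)^2}\big(|\Div\vu|+\Lambda_M\big).
\]
The fraction is bounded by $1$ and tends to zero pointwise as $\delta\to0$,
so this lower bound tends to zero. Since $\beta(\vr)\le\vr$ and
$|\beta(\vr)-\vr\beta'(\vr)|\le2\vr^2M^{-1}\mathbf 1_{\{\vr\le M\}}$, the
limit $\delta\to0$ yields
\[
 \int_{\{V(\tau)=0\}}\vr(\tau)\ \ge\ \int_{\T}\beta(\vr_0)
 -2\int_{Q\cap\{\vr\le M\}}\frac\vr M\;\vr\,|\Div\vu| .
\]
\end{itemize}

As $\vr\,|\Div\vu|\in L^1(Q)$, the last term tends to zero when
$M\to\infty$. Hence
\[
 \int_{\{V(\tau)=0\}}\vr(\tau)\ge\int_{\T}\vr_0=\int_{\T}\vr(\tau)
 \qquad\text{for a.e. }\tau .
\]
So $\vr=0$ a.e.\ on $\{V>0\}$. Because $V\le\vr$, we conclude that $V=0$
a.e.

\subsection{End of the proof}

In both cases $V=0$, so $\nu_{t,x}$ is the Dirac mass at $\vr(t,x)$. Thus
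$\Ov\pi=\pi(\vr)$, which gives the velocity equation, and \eqref{ren}
becomes the renormalized continuity equation.

Along a subsequence, $\vr_n\to\vr$ and $\vu_n\to\vu$ a.e.\ in $Q$. Then
$\Pi_n(\vr_n)\to\Pi(\vr)$ a.e., and these functions are uniformly bounded
from below. Drop the nonnegative damping term in \eqref{en-n}. Fatou's lemma
and weak lower semicontinuity of the dissipation give the energy inequality.

The bounds $\vr\in L^\infty_tL^\gamma_x$ and $\vu\in L^\infty_tL^2_x$,
together with the equations, give weakly continuous representatives.
Finally,
\[
 \vu(t)=e^{t\Delta}\vu_0-\int_0^t\nabla e^{(t-s)\Delta}\pi(\vr(s))\dd s .
\]
Here $\pi(\vr)\in L^\infty_tL^1_x$ and
$\|\nabla e^{s\Delta}\|_{L^1\to L^1}\le Cs^{-1/2}$, so
$\vu\in C([0,T];L^1(\T))$. Interpolation with $L^\infty_tL^2_x$ gives
continuity in $L^p$ for $p<2$. Theorem~\ref{th:main} is proved. \qed

\appendix
\section{Appendix}

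\subsection{Existence with fixed parameter. Proof of Theorem \ref{th:n}}
\label{app:n}

We drop the index $n$ from the data and the unknowns, and we write
$\pi_n(\la)=\pi(\min\{\la,n\})$ and $N=\max\pi_n$. The function $\pi_n$ is
Lipschitz. We find the pressure as a fixed point of a map $P\mapsto\mathcal TP$.
Constants may depend on $n$, $T$ and the data, but not on $P$.

\medskip\noindent\textbf{Step 1: The velocity.}
Let $P$ be H\"older continuous on $\Ov Q$ with $0\le P\le N$. Let
$\varphi_0$ be the solution of $\Delta\varphi_0=\Div\vu_0$ with mean zero,
and set
\[
 \varphi(t)=e^{t\Delta}\varphi_0-\int_0^te^{(t-s)\Delta}P(s)\dd s,\qquad
 \vu(t)=e^{t\Delta}(\vu_0-\nabla\varphi_0)+\nabla\varphi(t).
\]
Then $\pt\vu+\nabla P=\Delta\vu$ and $\Div\vu=\Delta\varphi=\pt\varphi+P$.
Because $P$ is H\"older continuous, $\nabla^2\varphi$, $\pt\varphi$ and
$\nabla\vu$ are continuous on $\Ov Q$.

The next bounds use only $0\le P\le N$ and
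$\|\nabla^je^{s\Delta}\|_{L^\infty\to L^\infty}\le Cs^{-j/2}$. First,
$|\varphi|+|\nabla\varphi|+|\vu|\le C$. Second, for $t'<t$,
\[
 \|\varphi(t)-\varphi(t')\|_{L^\infty}
 \le\|(e^{(t-t')\Delta}-1)\varphi(t')\|_{L^\infty}+N(t-t')\le C(t-t')^{1/2}.
\]
Third, if $h=|x-y|<1$ is the distance on $\T=\R^3/\mathbb Z^3$, then
\begin{equation}\label{LL}
 |\vu(t,x)-\vu(t,y)|+|\nabla\varphi(t,x)-\nabla\varphi(t,y)|
 \le Ch+C\int_0^T\min\Big\{\frac1{\sqrt s},\frac hs\Big\}\dd s
 \le Ch\log\frac eh .
\end{equation}

\medskip\noindent\textbf{Step 2: The density.}
Solve
\begin{equation}\label{sigma}
 \pt\sigma+\vu\cdot\nabla\sigma=f(t,x,\sigma)
 :=\vu\cdot\nabla\varphi-\pi_n(e^{\sigma-\varphi})-(e^{\sigma-\varphi}-n)_+ ,
 \qquad\sigma(0)=\log\vr_0+\varphi_0,
\end{equation}
along the characteristics of $\vu$. Since $f\le C$, we have $\sigma\le C$.
This implies $|f|\le C$ along the solution, and so $|\sigma|\le C$. As $f$
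is locally Lipschitz in $(x,\sigma)$, the solution is global, unique and
Lipschitz on $\Ov Q$. Define
\[
 \vr=e^{\sigma-\varphi},\qquad \mathcal TP=\pi_n(\vr).
\]

\medskip\noindent\textbf{Step 3: A H\"older bound independent of $P$.}
Let $h(s)$ be the distance at time $s$ between the characteristics through
$(t,x)$ and $(t,y)$. By \eqref{LL}, $|h'|\le Ch\log(e/h)$. Hence
$h(s)\le e\,|x-y|^{2\theta}$ on $[0,t]$, where $2\theta=e^{-CT}$. On the
range of $\sigma$, the function $f$ is Lipschitz in $\sigma$ and
$\frac12$-H\"older in $x$, with constants independent of $P$. Gr\"onwall's
lemma along the two characteristics gives
\[
 |\sigma(t,x)-\sigma(t,y)|\le C|x-y|^\theta .
\]
Since $\vu$ and $f$ are bounded, the same H\"older bound holds in time.
Therefore $[\mathcal TP]_{C^\theta(\Ov Q)}\le A$, with $\theta$ and $A$
independent of $P$.

\medskip\noindent\textbf{Step 4: The fixed point.}
By Step 3, $\mathcal T$ maps the set
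\[
 \big\{P\in C(\Ov Q):\ 0\le P\le N,\ [P]_{C^\theta(\Ov Q)}\le A\big\}
\]
into itself. This set is convex and compact in $C(\Ov Q)$. If $P_j\to P$
uniformly in it, then $\varphi_j$, $\nabla\varphi_j$ and $\vu_j$ converge
uniformly. By continuous dependence for ordinary differential equations, so
do the characteristics and $\sigma_j$. Thus $\mathcal T$ is continuous, and
Schauder's theorem provides $P$ with $P=\pi_n(\vr)$. For this $P$,
\eqref{ap:2} and \eqref{flux} hold, and \eqref{sigma} becomes
\[
 (\pt+\vu\cdot\nabla)\log\vr=-\pt\varphi-\pi_n(\vr)-(\vr-n)_+
 =-\Div\vu-(\vr-n)_+ .
\]
This is \eqref{ap:1}. \qed

\subsection{Additional pressure estimate. Proof of (\ref{est3})}
\label{app:p}

Let $b_n=r_n^{2\gamma/3}$. By \eqref{ren-n},
$\pt b_n+\Div(b_n\vu_n)=B_n\Div\vu_n$ with $|B_n|\le Cb_n$. Multiply
\eqref{flux} by $b_n$ and integrate by parts in time:
\[
 \int_Q\pi(r_n)\,b_n=-\Big[\int_{\T}b_n\varphi_n\Big]_{t=0}^{t=T}
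 +\int_Q\Big(b_n\Div\vu_n+b_n\,\vu_n\cdot\nabla\varphi_n
 +B_n\,\varphi_n\Div\vu_n\Big).
\]
The boundary term is bounded, because $b_n$ is bounded in
$L^\infty_tL^{3/2}_x$ and $\varphi_n$ in $L^\infty_tL^3_x$. By \eqref{est1}
and \eqref{est2}, the functions $\Div\vu_n$, $\vu_n\cdot\nabla\varphi_n$ and
$\varphi_n\Div\vu_n$ are bounded in $L^{5/3}(Q)$. Since
$\pi(r_n)b_n\ge c\,b_n^{5/2}$, we arrive at
\[
 c\,\|b_n\|_{L^{5/2}(Q)}^{5/2}\le C+C\|b_n\|_{L^{5/2}(Q)} ,
\]
which proves \eqref{est3}. \qed

\subsection{The chain rule. Proof of Lemma \ref{lem:chain}}
\label{app:c}

Let the subscript $\varepsilon$ denote mollification in $x$. The commutator
lemma (\cite[Lemma~II.1]{DL}, \cite[Lemma~2.3]{L1}) states that for
$w\in L^2(Q)$ and $\vu\in L^2_tW^{1,2}_x$,
\[
 R_\varepsilon:=\Div(w_\varepsilon\vu)-\big(\Div(w\vu)\big)_\varepsilon\to0
 \qquad\text{in }L^1(Q).
\]
The function $w_\varepsilon$ is smooth in $x$ and absolutely continuous in
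$t$. It solves
$\pt w_\varepsilon+\Div(w_\varepsilon\vu)=g_\varepsilon+R_\varepsilon$ with
datum $(w_0)_\varepsilon$. Multiplying by $\nabla F(w_\varepsilon)$ and
integrating gives the asserted identity with $w_\varepsilon$,
$(w_0)_\varepsilon$ and $g_\varepsilon+R_\varepsilon$ in place of $w$, $w_0$
and $g$. Now let $\varepsilon\to0$. We have $w_\varepsilon\to w$ in
$L^2(Q)$, $g_\varepsilon+R_\varepsilon\to g$ in $L^1(Q)$, and, along a
subsequence, $\nabla F(w_\varepsilon)\to\nabla F(w)$ boundedly a.e. So every
term converges for a.e.\ $\tau$. \qed

\end{document}
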